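\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsfonts,mathtools}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter{\inn}{\langle}{\rangle}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Om}{\Omega}
\newcommand{\diva}{\operatorname{div}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[The semigeostrophic equations across the equator]{Existence and non-existence of solutions for the semigeostrophic equations across the equator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
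\maketitle

\begin{abstract}
We study the incompressible semigeostrophic equations on the whole rotating sphere, where the Coriolis term vanishes along the equator. For data with a neutrally stable tropical belt, of arbitrarily small width, we construct a local-in-time solution, unique in its class. The edges of the belt are free boundaries, and the velocity carries a zonal jet concentrated on the equator, which in general cannot be avoided. Without the belt the Cauchy problem is ill-posed: for an open and dense set of smooth, uniformly stable data there is no stable solution on any time interval, even in a weak sense, and whatever condition is imposed at the equator.
\end{abstract}

\section{Introduction}
\subsection{Background and motivations}
The semigeostrophic equations are a standard model for the slow, large scale motion of a rotating atmosphere (see Hoskins \cite{H75} and Cullen \cite{C06}). For an incompressible fluid on an oriented surface they read
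\begin{equation}\label{eq:SG0}
\begin{cases}
(\partial_t+\nabla_u)u_G+f(u-u_G)^\perp=0,\\
u_G=\frac1f\nabla^\perp p,\\
\diva u=0.
\end{cases}
\end{equation}
Here $u$ is the velocity, $p$ the pressure, $f$ the Coriolis term, $u_G$ the geostrophic wind and $\nabla_u$ the covariant derivative. One looks for solutions obeying Cullen's stability principle, which in the plane with $f=1$ says that $p+\abs x^2/2$ is convex. In that setting optimal transport provides a dual formulation, which has led to global weak solutions \cite{BB98,CF06,ACDF12} and to local smooth ones \cite{L06}. This tool is lost when $f$ varies. Local smooth solutions were nevertheless constructed by Cheng, Cullen and Feldman \cite{CCF} on the flat torus, and by Silini \cite{S} on simply connected curved domains. Both theorems need $f$ to stay away from zero.

The model is meant for the rotating sphere, where $f$ vanishes along the equator. Cullen, Douglas, Roulstone and Sewell \cite{CDRS05} developed a formal theory on the sphere for the shallow water version, and it is well known in meteorology that stability strongly restricts the pressure near the equator (see \cite{C06}). The sphere is also the motivation of \cite{S}. There the fluid has to be confined to a domain compactly contained in a hemisphere, and it is left open whether \eqref{eq:SG0} has a meaning at the equator.

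We are not aware of an earlier existence or non-existence theorem that includes the equator. In this paper we prove one of each. The direct extension of the results of \cite{CCF,S} to the sphere is false: generic smooth stable data have no stable solution. On the other hand, each of these data can be modified in an arbitrarily thin tropical strip so that a solution exists on the whole sphere.

\subsection{Derivation}
Let $\Sp\subset\R^3$ be the unit sphere, with points $x=(x_1,x_2,z)$, metric $g$, longitude $\lambda$ and latitude $\theta$, so that $z=\sin\theta$. We choose the unit of time so that $f=z$. Let $e_1,e_2$ be the unit vectors pointing east and north, and write $\xi_i=\inn{\xi,e_i}$ and $J\xi=\xi^\perp=x\times\xi$. We denote by $\Om=\{z>0\}$ the open northern hemisphere and by $E$ the equator. The reflection $z\mapsto-z$ preserves \eqref{eq:SG0}, so whatever is said in $\Om$ has a southern counterpart.

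The rotation field $K=\cos\theta\,e_1=-J\nabla z$ satisfies $\nabla_\xi K=zJ\xi$, or equivalently $\nabla_\xi e_1=\tan\theta\,\xi_1e_2$. The Coriolis force can therefore be absorbed in the material derivative. In terms of
\[
W:=u_G+K,\qquad P:=p-z^2/2,
\]
System \eqref{eq:SG0} becomes
\begin{equation}\label{eq:SG}
\begin{cases}
(\partial_t+\nabla_u)W+\nabla p=0,\\
zW=J\nabla P,\\
\diva u=0.
\end{cases}
\end{equation}
Note that $-\nabla p=zJ(W-K)$. Since $u_G$ is orthogonal to $\nabla p$, the function $M:=\abs W^2/2$ satisfies
\begin{equation}\label{eq:M}
(\partial_t+u\cdot\nabla)M=-\partial_\lambda p,
\end{equation}
and it plays the role of the angular momentum.

Stability is the condition $Q(\xi,\xi)\geq0$ for all $\xi$, where
\begin{equation}\label{eq:Q}
Q(\xi,\eta):=z\inn{\nabla_\xi W,J\eta}=z^2\inn{\xi,\eta}+\nabla^2p(\xi,\eta)-\frac1z\inn{\nabla z,\xi}\inn{\nabla p,\eta}.
\end{equation}
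The symmetric part of $Q/z^2$ is the stability matrix of \cite{CCF,S}. On the sphere this condition has a form without derivatives. Set $Z=-JW$, and let $\gamma$ be a unit speed geodesic of length $d<\pi$ from $x$ to $\tilde x$ in $\Om$. Then
\[
\inn{Z(\tilde x)-Z(x),\tilde x-x}=\sin d\,\bigl[\inn{Z,\gamma'}\bigr]_0^d=\sin d\int_0^d\frac{Q(\gamma',\gamma')}{z}\,ds.
\]
So a locally Lipschitz field satisfies the stability condition almost everywhere in $\Om$ if and only if
\begin{equation}\label{eq:mono}
\inn{Z(\tilde x)-Z(x),\tilde x-x}\geq0.
\end{equation}
We call a bounded field $W$ on $\Om$ \emph{stable} if $zW=J\nabla P$ for some $P$, and \eqref{eq:mono} holds for all $x,\tilde x$ outside a null set. This is the spherical analogue of the convexity of $p+\abs x^2/2$, and it allows fronts.

For $\mu>0$, the \emph{neutral state}
\[
W_*=\mu e_1,\qquad P_*=\mu\cos\theta,\qquad Q(\xi,\xi)=\frac{\mu z^2}{\cos\theta}\,\xi_1^2,
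\]
has constant $M$ and offers no resistance to meridional displacements. Away from $E$ and the poles, it solves the first equation of \eqref{eq:SG} if and only if
\begin{equation}\label{eq:ustar}
u_1=u_*(\theta):=\frac{\cos\theta\,(\mu-\cos\theta)}{\mu},
\end{equation}
with no restriction on $u_2$. It is the counterpart of the region of constant angular momentum in the model of the Hadley circulation of Held and Hou \cite{HH80}.

\subsection{Main results}
Fix an integer $k\geq2$ and $\alpha\in(0,1)$. A continuous field $W$ on $\Sp$ with $zW=J\nabla P$ is called \emph{belted} if there are $\mu>0$ and periodic $C^{k,\alpha}$ functions $-\frac\pi2<h^-(\lambda)<0<h^+(\lambda)<\frac\pi2$ such that
\begin{itemize}
\item $W=\mu e_1$ in the belt $\{h^-\leq\theta\leq h^+\}$;
\item in the closed caps $D^+=\{\theta\geq h^+\}$ and $D^-=\{\theta\leq h^-\}$, the field $W$ is of class $C^{k,\alpha}$ and $Q$ is positive definite.
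\end{itemize}

\begin{theorem}[Existence across the equator]\label{thm:exist}
Let $W_0$ be belted. Then there exist $T>0$, a Lipschitz field $W$ on $[0,T]\times\Sp$ with $W(0)=W_0$, and a velocity
\[
\ub_t=u_t\,dA+j_t\,e_1\,d\mathcal H^1|_E,
\]
which solve \eqref{eq:SG} on the whole sphere: $zW=J\nabla P$, and in the sense of distributions $\diva\ub_t=0$ and $\partial_tW+\diva(\ub\otimes W)+\nabla p=0$. Moreover:
\begin{enumerate}
\item[(i)] $W(t)$ is belted for every $t$, with the same $\mu$, and in particular it is stable in both hemispheres;
\item[(ii)] on each closed hemisphere $u$ is continuous in $(t,x)$ and Lipschitz in $x$, and $j_t\in C^1(E)$ has zero mean;
\item[(iii)] the flow $X$ of $u$ carries $D^\pm(0)$ onto $D^\pm(t)$, and $t\mapsto(X,W\circ X)$ is of class $C^1$ with values in $C^{k,\alpha}(D^\pm(0))$.
\end{enumerate}
There is only one solution on $[0,T]$ with these properties.
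\end{theorem}

The jet $j$ balances the mass fluxes coming from the two hemispheres. In Remark \ref{rmk:jet} we show that it is forced by the equations.

Our second result says that the belt cannot be dropped. A \emph{weak solution in $\Om$} on $[0,T]$ is a pair
\[
W\in L^\infty((0,T)\times\Om)\cap C([0,T];L^2(\Om)),\qquad u\in L^\infty(0,T;L^2(\Om)),
\]
which solves \eqref{eq:SG} in the sense of distributions in $(0,T)\times\Om$, with $\nabla_uW$ written as $\diva(u\otimes W)$. \emph{Nothing is required on $E$}: fluid may leave and enter the hemisphere freely. The solution is \emph{stable} if $W(t)$ is stable for every $t$. It is \emph{renormalized} if \eqref{eq:M} holds in the form
\begin{equation}\label{eq:renorm}
\Bigl[\int_\Om\Phi(t,x,M)\Bigr]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Om\bigl(\partial_t\Phi+u\cdot\nabla_x\Phi-\partial_\lambda p\;\partial_M\Phi\bigr)(t,x,M)
\end{equation}
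for all $t_1<t_2$ and all $\Phi\in C^1([0,T]\times\Om\times\R)$ vanishing for $x$ outside a compact subset of $\Om$. This notion goes back to DiPerna and Lions \cite{DL89}. It is just the chain rule, and it is automatic if $W$ is locally Lipschitz. In particular, the solutions of Theorem \ref{thm:exist} are stable renormalized weak solutions in $\Om$.

Let $\mathcal S$ be the set of $p\in C^\infty(\Sp)$ such that, for some $\kappa>0$,
\[
Q(\xi,\xi)\geq\kappa z^2\abs\xi^2\quad\text{on }\Sp\setminus E.
\]
This is the hypothesis of \cite{CCF,S}, imposed on the whole sphere. The geostrophic wind of any $p\in\mathcal S$ is smooth across $E$ (Lemma \ref{lem:S}).

\begin{theorem}[Non-existence]\label{thm:non}
There is a set $\mathcal N$, open and dense in $\mathcal S$ for the $C^\infty$ topology, with the following property. If $p_0\in\mathcal N$, then for no $T>0$ is there a stable renormalized weak solution in $\Om$ on $[0,T]$ with initial pressure $p_0$.

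If $q\in C^\infty(\Sp)$ and $\int_\Om x_1z^2q\neq0$, then $\eps z^4q\in\mathcal N$ for all small $\eps\neq0$.
\end{theorem}

Thus there is no solution on the sphere, nor on a hemisphere with a wall. The theorem covers the polynomial $\eps x_1z^4$, and also a small bump of pressure supported in a tiny disc at middle latitudes. The two theorems are linked by the following fact.

\begin{proposition}\label{prop:dense}
Let $p_0\in\mathcal S$, with associated field $W_0$, and let $\delta>0$. Then there is a belted field $\tilde W_0$ such that $\tilde W_0=W_0$ in $\{\abs z\geq\delta\}$ and $\norm{\tilde W_0-W_0}_{L^\infty}\leq\delta$.
\end{proposition}

\subsection{Structure of the paper and strategy of the proof}
Section \ref{sec:ell} deals with the elliptic equation for the stream function, which we take from \cite{S}. For data in $\mathcal S$ its coefficients vanish like $z^2$. The equator then has zero capacity, no boundary condition can be prescribed on it, and generically the solution has a non-zero flux through $E$. For belted data the equation reduces to an oblique derivative problem in each cap.

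In Section \ref{sec:exist} we prove Theorem \ref{thm:exist}. The caps decouple, and each solves a free boundary problem. We work in Lagrangian variables, as in \cite{CCF}, and write this problem as an ordinary differential equation in a Hölder space, in the spirit of Ebin and Marsden \cite{EM70}.

In Section \ref{sec:eq} we show that stability forces $M$ to attain its maximum along the whole equator, and that this maximum does not change in time. Since $M$ is almost transported, fluid that is not neutral cannot cross $E$. For data in $\mathcal S$ this gives a flux $O(t^{3/2})$ up to time $t$.

In Section \ref{sec:comp} a compactness argument shows that, to first order in $t$, the flux is the one given by the elliptic equation. The contradiction proves Theorem \ref{thm:non}.

\section{Elliptic estimates}\label{sec:ell}
\subsection{Set-up}
Multiply the first equation of \eqref{eq:SG} by $z$ and take the divergence. Since $\diva(zW)=0$, this gives $\diva(z\nabla_uW+z\nabla p)=0$. For $u=J\nabla\psi$ the weak form of this equation is
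\begin{equation}\label{eq:ell}
\int_\Om Q(J\nabla\psi,J\nabla\chi)=\int_\Om z\nabla p\cdot\nabla\chi\qquad\text{for all }\chi\in C_c^\infty(\Om).
\end{equation}
Throughout, $\zeta_\delta$ is a smooth cutoff with values in $[0,1]$, equal to $0$ for $z\leq\delta$ and to $1$ for $z\geq2\delta$, with $\abs{\nabla\zeta_\delta}\leq C/\delta$.

\begin{lemma}\label{lem:cap}
Suppose that $\abs Q\leq Cz^2$ and $Q(\xi,\xi)\geq0$. If $\eta$ is the difference of two solutions of \eqref{eq:ell} in $H^1(\Om)$, then $Q(J\nabla\eta,J\nabla\eta)=0$ almost everywhere.
\end{lemma}
\begin{proof}
Take $\chi=\zeta_\delta\eta$. The term containing $\nabla\zeta_\delta$ is at most $C\delta\norm\eta_{H^1}^2$. Let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:S}
Up to an additive constant, every $p\in\mathcal S$ has the form $p=cz^2+z^4q$ with $c\in\R$ and $q\in C^\infty(\Sp)$. For any pressure of this form,
\begin{equation}\label{eq:Qz}
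Q/z^2=(1-2c-4z^2q)\,g+8q\,dz\otimes dz+3z\,dz\otimes dq+4z\,dq\otimes dz+z^2\nabla^2q.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:Q}, the quantity $z^{-1}\inn{\nabla z,\xi}\inn{\nabla p,\xi}$ is bounded above for $\abs\xi\leq1$, on both sides of $E$. Hence $\inn{\nabla z,\xi}\inn{\nabla p,\xi}=0$ on $E$ for all $\xi$, that is $\nabla p=0$ on $E$. Up to a constant, $p=z^2r$ with $r$ smooth. Using $\nabla^2z=-zg$ we find
\[
Q=z^2(1-2r)\,g+z\,(dz\otimes dr+2\,dr\otimes dz)+z^2\nabla^2r.
\]
Thus $Q(\xi,\xi)=3z\inn{\nabla z,\xi}\inn{\nabla r,\xi}+O(z^2)$, and the same sign argument gives $\nabla r=0$ on $E$. So $r=c+z^2q$, and \eqref{eq:Qz} follows by substitution.
\end{proof}

\subsection{The degenerate problem on the hemisphere}
Let $\mathcal O$ be the open convex set of pairs $(c,q)\in\R\times C^3(\Sp)$ for which \eqref{eq:Qz} is positive definite on $\Sp$. We identify such a pair with $p=cz^2+z^4q$.

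\begin{proposition}\label{prop:deg}
For $p\in\mathcal O$, Equation \eqref{eq:ell} has a solution $\psi\in H^1(\Om)$, unique up to a constant. The functional
\[
I[p]:=\int_E\psi\cos\lambda\,d\lambda
\]
is real analytic on $\mathcal O$. For $p_1=z^4q$ we have, as $\eps\to0$,
\begin{equation}\label{eq:lin}
I[\eps p_1]=-\eps\int_\Om\frac{x_1p_1}{z^2}+O(\eps^2).
\end{equation}
\end{proposition}
\begin{proof}
Uniqueness follows from Lemma \ref{lem:cap}. Define $A$ by $z^2\inn{A\xi,\eta}=Q(J\xi,J\eta)$. By \eqref{eq:Qz}, $A$ is of class $C^1$ and uniformly positive on $\bar\Om$, and $A-A^T=O(z)$. Equation \eqref{eq:ell} reads $\diva(z^2A\nabla\psi)=\diva(z\nabla p)$. For $\phi=z\psi$ it becomes
\[
L\phi:=\diva(A\nabla\phi)+\frac1z\inn{(A-A^T)\nabla\phi,\nabla z}-\frac\phi z\diva(A\nabla z)=\frac1z\diva(z\nabla p).
\]
Let $\mathcal X=H^2(\Om)\cap H_0^1(\Om)$. The formula $\phi/\theta=\int_0^1\partial_\theta\phi(\lambda,s\theta)\,ds$ and Minkowski's inequality show that $\phi\mapsto\phi/z$ is bounded from $\mathcal X$ to $H^1(\Om)$, and that $\phi/z=\partial_\theta\phi$ on $E$. The first term of $L$ is an isomorphism from $\mathcal X$ onto $L^2(\Om)$, by Lax--Milgram and $H^2$ regularity \cite[Theorem 8.12]{GT}. The other two terms are compact. Hence $L$ is Fredholm of index zero.

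By Lemma \ref{lem:cap} the kernel of $L$ is spanned by $z$. Testing against $z\zeta_\delta$ and letting $\delta\to0$ gives $\int zL\phi=0$. So $L$ is an isomorphism
\[
\Bigl\{\phi\in\mathcal X:\int_\Om\phi=0\Bigr\}\longrightarrow\Bigl\{F\in L^2(\Om):\int_\Om zF=0\Bigr\}.
\]
The function $z^{-1}\diva(z\nabla p)$ is bounded and belongs to the second space, which proves existence. Both this function and $L$ are continuous affine functions of $(c,q)$, and inversion is analytic. Hence $\phi$ and $I$ are analytic.

At $p=0$ we have $L=\Delta+2$. So for the pressure $\eps p_1$ we get $\phi=\eps\phi_1+O(\eps^2)$ in $\mathcal X$, where $(\Delta+2)\phi_1=z^{-1}\diva(z\nabla p_1)$. Multiply this by $x_1$ and integrate by parts. Using the identities
\begin{equation}\label{eq:x1}
(\Delta+2)x_1=0,\qquad\diva\bigl(z\nabla(x_1/z)\bigr)=x_1/z^2,
\end{equation}
we obtain $-\int_E\partial_\theta\phi_1\cos\lambda\,d\lambda=\int_\Om x_1p_1z^{-2}$, which is \eqref{eq:lin}.
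\end{proof}

\subsection{The oblique problem in a cap}
\begin{proposition}\label{prop:cap}
Let $W$ be belted, with northern cap $D$. Then
\[
\mathcal L(\xi,c):=\bigl(\diva\xi,\ \diva(z\nabla_\xi W)-c,\ \xi_1|_{\partial D}\bigr)
\]
is an isomorphism from $C^{k,\alpha}(D;T\Sp)\times\R$ onto $C^{k-1,\alpha}(D)\times C^{k-1,\alpha}(D)\times C^{k,\alpha}(\partial D)$.
\end{proposition}
\begin{proof}
Commuting derivatives, we have
\[
\diva(z\nabla_\xi W)=\nabla_i(z\xi^j)\nabla_jW^i+z\,\xi\cdot\nabla\diva W+z\inn{\xi,W}.
\]
Here $\diva W=-\inn{W,\nabla z}/z$ belongs to $C^{k,\alpha}(D)$. So this is a first order operator in $\xi$ with $C^{k-1,\alpha}$ coefficients, and $\mathcal L$ is bounded. It remains to show that it is bijective.

Let $\nu$ be the outer normal to $\partial D$. Since $W-W_*$ vanishes on $\partial D$, there we have $\nabla_\xi(W-W_*)=\inn{\xi,\nu}\sigma$ for some vector $\sigma$. From $\diva(z(W-W_*))=0$ we get $\inn{\sigma,\nu}=0$. Therefore
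\begin{equation}\label{eq:conormal}
\inn{\nabla_\xi W,\nu}=\inn{\nabla_\xi W_*,\nu}=\mu\tan\theta\,\nu_2\,\xi_1\quad\text{on }\partial D.
\end{equation}
Suppose that $\xi\in C^{1,\alpha}(D)$ and $\mathcal L(\xi,c)=0$. Then $\xi=J\nabla\psi$, and the left side of \eqref{eq:conormal} vanishes. Integrating $\diva(z\nabla_\xi W)=c$ gives $c=0$. Testing against $\psi$ then gives $\int_DQ(\xi,\xi)=0$, so $\xi=0$.

We turn to surjectivity. Extending the first datum to a larger disc and subtracting the gradient of a solution of the Poisson equation, we may assume that this datum is zero. We then look for $\xi=J\nabla\psi$ with
\[
\mathcal P\psi:=\diva(z\nabla_{J\nabla\psi}W)=b+c\ \text{ in }D,\qquad\partial_\theta\psi=\varphi\ \text{ on }\partial D,
\]
where $b\in C^{k-1,\alpha}(D)$ and $\varphi\in C^{k,\alpha}(\partial D)$ are given. The operator $-\mathcal P$ is uniformly elliptic, with coefficient form $Q(J\cdot,J\cdot)$ and no zero order term. The field $\partial_\theta$ is transversal to $\partial D$ and points inward. By \cite[Theorem 6.31]{GT}, the map $\psi\mapsto(\mathcal P\psi,\partial_\theta\psi-\psi)$ is an isomorphism from $C^{2,\alpha}(D)$ onto $C^\alpha(D)\times C^{1,\alpha}(\partial D)$. Hence $\psi\mapsto(\mathcal P\psi,\partial_\theta\psi)$ is Fredholm of index zero. By the previous paragraph its kernel consists of the constants, and $(1,0)$ is not in its range. So there is a solution $(\psi,c)$ with $\psi\in C^{2,\alpha}(D)$.

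In the interior, $\psi$ is of class $C^{k+1,\alpha}$ by Schauder theory. Suppose that $\psi\in C^{m,\alpha}(D)$ with $2\leq m\leq k$. Near $\partial D$, differentiate the equation in $\theta$. Then $\partial_\theta\psi$ solves an elliptic equation with $C^{m-2,\alpha}$ right-hand side and Dirichlet datum $\varphi$. By boundary regularity for the Dirichlet problem in $C^{m,\alpha}$ domains \cite[Theorem 6.19]{GT}, it is of class $C^{m,\alpha}$ up to $\partial D$. The equation now gives $\partial_\lambda^2\psi\in C^{m-1,\alpha}$, so $\psi\in C^{m+1,\alpha}(D)$. By induction $\xi\in C^{k,\alpha}(D)$.
\end{proof}

\section{Local-in-time existence across the equator}\label{sec:exist}
\subsection{An ordinary differential equation for the caps}
Let $W_0$ be belted, let $D$ be its northern cap, and fix a global chart of $\Om$. Our unknowns are the position $X:D\to\Om$ and the components $Y:D\to\R^2$ of the covector dual to $-zJW$ at the point $X$. For a solution, $Y=dP(X)$. Along a trajectory, the equation $(\partial_t+\nabla_u)W=zJ(W-K)$ takes the form
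\begin{equation}\label{eq:Y}
\dot Y=\Gamma(X,Y)\dot X+F(X,Y),
\end{equation}
where $\Gamma$ and $F$ are smooth. The first term expresses the parallel transport of $W$, and the second comes from the force. We introduce the functions
\[
\mathcal A:=\frac{X^*(dA)}{dA},\qquad\mathcal B:=\frac{dY_1\wedge dX^1+dY_2\wedge dX^2}{dA}.
\]
If $X$ is a diffeomorphism onto its image, then $\mathcal B=-\mathcal A\,\diva(zW)\circ X$. The two constraints in \eqref{eq:SG} therefore read $\mathcal A=1$ and $\mathcal B=0$.

Both $\mathcal A$ and $\mathcal B$ are smooth functions of the point, of $(X,Y)$ and of their first derivatives. Hence they define smooth maps from a neighbourhood of $(\mathrm{id},dP_0)$ in $C^{k,\alpha}(D)$ to $C^{k-1,\alpha}(D)$. Given $(X,Y)$, consider the following system for $\xi\in C^{k,\alpha}(D)$ and $c\in\R$:
\begin{equation}\label{eq:xi}
\begin{cases}
d\mathcal A(X)[\xi]=0,&\text{in }D,\\
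d\mathcal B(X,Y)\bigl[\xi,\Gamma(X,Y)\xi+F(X,Y)\bigr]=c,&\text{in }D,\\
\inn{\xi,e_1(X)}=u_*(\theta(X)),&\text{on }\partial D.
\end{cases}
\end{equation}
It is affine in $(\xi,c)$, and it depends smoothly on $(X,Y)$ in the norms of Proposition \ref{prop:cap}.

At $(\mathrm{id},dP_0)$, the variation $(\xi,\Gamma\xi)$ changes the Eulerian field by $-\nabla_\xi W_0$. Since $\diva(zW_0)=0$, it changes $\mathcal B$ by $\diva(z\nabla_\xi W_0)$. It changes $\mathcal A$ by $\diva\xi$. So the linear part of \eqref{eq:xi} at this point is the isomorphism $\mathcal L$. Isomorphisms form an open set, on which inversion is smooth. Hence, in a $C^{k,\alpha}$ neighbourhood $\mathcal U$ of $(\mathrm{id},dP_0)$, System \eqref{eq:xi} has a unique solution, and this solution is a smooth function of $(X,Y)$. By the Cauchy--Lipschitz Theorem, the problem
\begin{equation}\label{eq:ODE}
\dot X=\xi(X,Y),\qquad\dot Y=\Gamma(X,Y)\xi(X,Y)+F(X,Y),\qquad(X,Y)(0)=(\mathrm{id},dP_0),
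\end{equation}
has a unique solution in $\mathcal U$ on some interval $[0,T]$.

\begin{lemma}\label{lem:constr}
This solution satisfies $\mathcal A=1$ and $\mathcal B=0$ in $D$, and $Y=dP_*(X)$ on $\partial D$.
\end{lemma}
\begin{proof}
The first line of \eqref{eq:xi} gives $\mathcal A=1$. By the third line and \eqref{eq:ustar}, the function $dP_*(X)$ solves \eqref{eq:Y} along every boundary trajectory. It equals $Y$ at $t=0$, hence at all times. By the second line, $\mathcal B=\int_0^tc\,ds$ is constant in space. This constant is zero, since by Stokes' theorem
\[
\int_D\mathcal B\,dA=\int_{\partial D}Y_i\,dX^i=\int_{\partial D}d(P_*\circ X)=0.\qedhere
\]
\end{proof}

\subsection{Gluing}
\begin{proof}[Proof of Theorem \ref{thm:exist}]
If $T$ is small, $X(t)$ is an area preserving $C^{k,\alpha}$ diffeomorphism of $D$ onto a cap $D^+(t)=\{\theta\geq h^+(t,\lambda)\}$ with $h^+>0$. In this cap, let $W$ be the field described by $Y\circ X^{-1}$, and let $u=\dot X\circ X^{-1}$. By continuity, $Q$ stays positive definite. By Lemma \ref{lem:constr}, $\diva u=0$, $zW=J\nabla P$ for some $P$, and $dP=dP_*$ on the boundary. We normalize $P$ so that $P=P_*$ there. By \eqref{eq:Y}, System \eqref{eq:SG} holds classically in the cap.

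In the region $\{0\leq\theta\leq h^+\}$ we set
\begin{equation}\label{eq:belt}
W=W_*,\qquad u=u_*(\theta)\,e_1+\frac{\gamma^+(t,\lambda)}{\cos\theta}\,e_2,\qquad\gamma^+:=\cos h^+\;u_2(t,\lambda,h^+).
\end{equation}
This velocity is divergence free, and \eqref{eq:SG} holds by \eqref{eq:ustar}. Both $W$ and $u$ are continuous across $\{\theta=h^+\}$; for $u_1$ this is the third line of \eqref{eq:xi}. So $W$ is Lipschitz in $(t,x)$, $u$ is Lipschitz in $x$, and \eqref{eq:SG} holds almost everywhere in $\Om$. In particular $\int\gamma^+d\lambda=0$, by the divergence theorem.

We repeat the construction in the southern hemisphere, obtaining $\gamma^-$. Let $j_t$ be the function with zero mean such that $\partial_\lambda j_t=\gamma^--\gamma^+$. Then $\diva\ub_t=0$ on $\Sp$. If $\varphi$ is a smooth vector field, then $\inn{W,\varphi}$ is Lipschitz, and smooth near $E$. Hence $\int\nabla\inn{W,\varphi}\cdot d\ub_t=0$, that is
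\[
-\int_{\Sp}\inn{W,\nabla_{d\ub_t}\varphi}=\int_{\Sp}\inn{\nabla_uW,\varphi}\,dA+\int_Ej_t\inn{\nabla_{e_1}W,\varphi}\,d\lambda.
\]
The last integral vanishes, because $\mu e_1$ is parallel along the equator. So the momentum equation holds in the sense of distributions on $(0,T)\times\Sp$.

Conversely, consider any solution satisfying (i)--(iii). By \eqref{eq:ustar} it has $u_1=u_*$ in the belt, hence on the boundary of the caps. Its Lagrangian variables satisfy \eqref{eq:Y}, $\mathcal A=1$ and $\mathcal B=0$. So $\dot X$ solves \eqref{eq:xi} with $c=0$, and $(X,Y)$ solves \eqref{eq:ODE} as long as it lies in $\mathcal U$. It therefore coincides with our solution on $[0,T]$. In the belt, incompressibility and continuity force \eqref{eq:belt}. Finally $j$ is determined by $\diva\ub_t=0$.
\end{proof}

\subsection{Approximation by belted data}
\begin{proof}[Proof of Proposition \ref{prop:dense}]
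We may assume that $\delta$ is small. Write $p_0=cz^2+z^4q$. Evaluating \eqref{eq:Qz} on $(e_1,e_1)$ along $E$ shows that $\mu:=1-2c>0$. Let $\chi=\chi_0(\log\abs z/\log\delta)$, where $\chi_0$ is smooth, takes values in $[0,1]$, and equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Then $\abs{z\chi'}+\abs{z^2\chi''}\leq C/\abs{\log\delta}$. By \eqref{eq:Qz}, the form $\tilde Q$ of the pressure $cz^2+z^4\chi q$ satisfies
\[
\tilde Q/z^2=\chi\,Q/z^2+(1-\chi)\mu g+O(1/\abs{\log\delta}),
\]
so it is positive definite off $E$. The associated field equals $W_0$ for $\abs z\geq\delta$, and $\mu\cos\theta\,e_1$ for $\abs z\leq\delta^2$. Replace it by $\mu\cos\delta^2\,e_1$ in $\{\abs\theta\leq\delta^2\}$. This only changes $P$ by a function of $\theta$. The resulting field is belted, and it differs from $W_0$ by $O(\delta^2)$.
\end{proof}

\section{Estimates at the equator}\label{sec:eq}
\subsection{Stable fields}
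We use the coordinates $\lambda$ and $\tau=\tan\theta$ in $\Om$. Pointwise statements are understood outside a null set.

\begin{lemma}\label{lem:stable}
Let $W$ be a bounded stable field in $\Om$. Set $\mu=\norm W_{L^\infty(\Om)}$ and $R=(\mu^2-\abs W^2)^{1/2}$. Then $W_1$ is non-increasing in $\tau$, tends to $\mu$ as $\tau\to0$, and satisfies
\begin{equation}\label{eq:lower}
W_1(\lambda,\tau)\geq W_1(\tilde\lambda,\tilde\tau)-C\mu\abs{\tilde\lambda-\lambda}\qquad\text{whenever }\tilde\tau\geq2\tau.
\end{equation}
Moreover,
\begin{equation}\label{eq:force}
R^2\geq\cos^2\theta\,(\mu^2-W_1^2),\qquad\abs{\partial_\lambda p}\leq z^2R.
\end{equation}
\end{lemma}
\begin{proof}
Put $a=W_1$ and $b=W_2/\cos\theta$. The relation $zW=J\nabla P$ means
\begin{equation}\label{eq:Pab}
\partial_\theta P=-a\sin\theta,\qquad\partial_\lambda P=\partial_\lambda p=b\sin\theta\cos^2\theta.
\end{equation}
We denote values at $\tilde x$ by a tilde, and set $s=\tilde\lambda-\lambda\in[-\pi,\pi]$. Since $Z=W_2e_1-W_1e_2$,
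\[
\inn{Z(x),\tilde x}=\cos\theta\cos\tilde\theta\,\bigl(b\sin s-a(\tilde\tau-\tau\cos s)\bigr).
\]
Inequality \eqref{eq:mono} says that $\inn{Z(x),\tilde x}+\inn{Z(\tilde x),x}\leq0$, which becomes
\begin{equation}\label{eq:star}
(\tilde a-a)(\tilde\tau-\tau)+(b-\tilde b)\sin s\leq(1-\cos s)(a\tau+\tilde a\tilde\tau).
\end{equation}

Taking $\tilde\tau=\tau$ gives $b-\tilde b\leq2\mu\tau$ for $0<s\leq\pi/2$. Going around the parallel in a bounded number of steps, we find that the oscillation of $b(\cdot,\tau)$ is at most $C\mu\tau$. Its mean is zero by \eqref{eq:Pab}, so $\abs b\leq C\mu\tau$. Inserting this bound in \eqref{eq:star} proves \eqref{eq:lower}. Taking $s=0$ shows that $a$ is non-increasing in $\tau$. Hence $a_0(\lambda):=\lim_{\tau\to0}a(\lambda,\tau)$ exists, and it is Lipschitz by \eqref{eq:lower}.

We claim that $a_0$ is constant. Since $\abs{\nabla P}\leq\mu z$, the function $P$ is constant on $E$, say zero. By \eqref{eq:Pab}, as $\tau\to0$ we have $P/\tau^2\to-a_0/2$ boundedly, and therefore $b/\tau\to-a_0'/2$ in the sense of distributions in $\lambda$. Fix $s>0$ and take $(\tau,\tilde\tau)=(n\eps,\tilde n\eps)$ in \eqref{eq:star}, where $\{n,\tilde n\}=\{1,2\}$. Dividing by $\eps$ and letting $\eps\to0$ along admissible values, we get
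\[
(\tilde n-n)\bigl(a_0(\lambda+s)-a_0(\lambda)\bigr)+\tfrac12\bigl(\tilde n\,a_0'(\lambda+s)-n\,a_0'(\lambda)\bigr)\sin s\leq C\mu s^2.
\]
Dividing by $s$ and letting $s\to0$ gives $\frac32(\tilde n-n)a_0'\leq0$ in the sense of distributions. Both signs of $\tilde n-n$ are allowed, and the claim follows.

Now let $\tilde\tau\to0$ in \eqref{eq:star}. We obtain $b\sin s+a\tau\cos s\leq a_0\tau$ for almost every $s$, hence for all $s$. So $a_0\geq0$ and $b^2\leq\tau^2(a_0^2-a^2)$, that is
\[
W_2^2\leq z^2(a_0^2-W_1^2).
\]
It follows that $a_0^2-\abs W^2\geq\cos^2\theta\,(a_0^2-W_1^2)\geq0$. Thus $a_0=\mu$, and the first inequality in \eqref{eq:force} holds. Finally $\abs{\partial_\lambda p}=z\cos\theta\,\abs{W_2}\leq z^2R$.
\end{proof}

\begin{lemma}\label{lem:nondeg}
If $W$ comes from a pressure in $\mathcal S$, then $R\geq c_0z$ in $\Om$ for some $c_0>0$.
\end{lemma}
\begin{proof}
Since $Q(e_2,e_2)=-z\,\partial_\theta W_1\geq\kappa z^2$, we have $\mu-W_1\geq\kappa(1-\cos\theta)$. Approaching the pole along all meridians, we see that $\abs W\leq\mu-\kappa$ at the pole. By monotonicity along meridians, $\mu+W_1\geq\kappa$ everywhere. Then \eqref{eq:force} gives $R^2\geq\kappa^2\cos^2\theta\,(1-\cos\theta)$. As $R$ is continuous and positive at the pole, the lemma follows.
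\end{proof}

\subsection{Transport estimates}
In the rest of this section, $(W,u)$ is a stable renormalized weak solution in $\Om$ on $[0,T]$, and $\mu(t)=\norm{W(t)}_{L^\infty(\Om)}$. Constants may depend on the solution.

\begin{lemma}\label{lem:strip}
For every $t_0\in[0,T]$ and $\eps>0$ there is $\delta>0$ such that $\abs{W(t)}\geq\mu(t_0)-\eps$ in $\{z<\delta\}$ whenever $\abs{t-t_0}<\delta$.
\end{lemma}
\begin{proof}
Fix $\eta>0$, and consider the boxes $\{\abs{\tilde\lambda-\lambda}<\eta,\ 2\tau_0<\tilde\tau<3\tau_0\}$. If $\tau_0$ is small, the average of $W_1(t_0)$ over each of them exceeds $\mu(t_0)-\eta$, by dominated convergence. By continuity in $L^2$, the averages of $W_1(t)$ exceed $\mu(t_0)-2\eta$ for $t$ close to $t_0$. Averaging \eqref{eq:lower} over the box gives $W_1(t)\geq\mu(t_0)-C\eta$ in $\{\tau<\tau_0\}$.
\end{proof}

\begin{proposition}\label{prop:mu}
The function $\mu(t)$ is constant.
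\end{proposition}
\begin{proof}
Let $m(t)=\mu(t)^2/2$ be the essential supremum of $M(t)$. We first prove a comparison principle.

\smallskip
\emph{Let $\ell(t)=\ell_0-c(t-t_0)$ with $\ell_0<m(t_0)$. Suppose that, for some $\eta>0$ and all $t\in[t_0,t_1]$, we have $\abs{\partial_\lambda p}\leq c$ on $\{M>\ell(t)-\eta\}$. Then $m\geq\ell$ on $[t_0,t_1]$.}
\smallskip

For $0<2\eps<\eta$, let $\beta_\eps$ be smooth and non-decreasing, equal to $0$ on $(-\infty,-2\eps]$ and to $1$ on $[-\eps,\infty)$. Put $B_\eps=\beta_\eps(M-\ell(t))$. By \eqref{eq:renorm}, for $t_0\leq t'<t\leq t_1$,
\begin{equation}\label{eq:super}
\Bigl[\int\zeta_\delta B_\eps\Bigr]_{t'}^t\geq\int_{t'}^t\!\!\int B_\eps\,u\cdot\nabla\zeta_\delta.
\end{equation}
Let $V(t)$ be the area of $\{M(t)\geq\ell(t)\}$, so that $V_0:=V(t_0)>0$. Suppose that $V(t')\geq V_0$, and choose $\delta$ with $\int(1-\zeta_\delta)\leq V_0/2$. Then \eqref{eq:super} gives $\int\zeta_\delta B_\eps(t)>0$ for $t$ in $\mathcal T:=[t',t'+h]\cap[t_0,t_1]$, where $h>0$ does not depend on $t'$ or $\eps$. Letting $\eps\to0$, we find $m\geq\ell$ on $\mathcal T$.

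For fixed $\eps$, Lemma \ref{lem:strip} and the compactness of $\mathcal T$ now show that $B_\eps=1$ in a strip along $E$, for all $t\in\mathcal T$. Apply \eqref{eq:super} again, with $\delta$ so small that $\{z\leq2\delta\}$ lies in this strip. The right side vanishes, because $\diva u=0$. Hence $\int B_\eps$ is non-decreasing on $\mathcal T$, and letting $\eps\to0$ gives $V\geq V_0$ on $\mathcal T$. Iterating, we cover $[t_0,t_1]$ and obtain the comparison principle.

The argument only uses the sizes of $u$ and $\partial_\lambda p$, so it also applies backward in time. Taking $c=C_1:=\norm{\partial_\lambda p}_{L^\infty}$ shows that $m$ is Lipschitz with constant $C_1$. Next, let $h=t_1-t_0$ be small, and take
\[
\ell_0=m(t_0)-h^2,\qquad\eta=h^2,\qquad c=\sqrt{2(C_1+3)h}\leq1.
\]
On $\{M>\ell(t)-\eta\}$ we have $m(t)-M\leq(C_1+3)h$. By \eqref{eq:force}, $\abs{\partial_\lambda p}\leq\sqrt{2(m-M)}\leq c$ there. The comparison principle, used in both directions, gives $\abs{m(t_1)-m(t_0)}\leq Ch^{3/2}$. So $m$ is constant.
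\end{proof}

From now on $R=(\mu^2-2M)^{1/2}$ is a fixed function of $M$. By \eqref{eq:M} and \eqref{eq:force}, its material derivative is formally bounded by $z^2$. We use this to bound the flux through the equator.

\begin{proposition}[Flux estimate]\label{prop:flux}
Suppose that $R(0)\geq c_0z$ with $c_0>0$. Then, for every $\zeta\in C^1(\bar\Om)$ and $t\leq\min\{T,1\}$,
\[
\abs[\Big]{\int_0^t\!\!\int_\Om u\cdot\nabla\zeta}\leq C\norm\zeta_{C^1}\,t^{3/2}.
\]
\end{proposition}
\begin{proof}
We first show that fluid with small $R$ stays close to $E$. For $\eta>0$, let
\[
R_\eta=(R^2+\eta^2)^{1/2},\qquad G=(z-R_\eta/c_0)_+.
\]
Then $G(0)=0$, $G\leq z$, and $\abs{\partial_\lambda p\;\partial_MR_\eta}\leq1$ by \eqref{eq:force}. Use $\Phi=\zeta_\delta G^2$ in \eqref{eq:renorm}. The term containing $\nabla\zeta_\delta$ is $O(\delta)$, so in the limit $\delta\to0$,
\[
\int G(t)^2\leq2\int_0^t\!\!\int G\,(\abs u+c_0^{-1})\leq C\int_0^t\norm{G(s)}_{L^2}\,ds.
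\]
Hence $\norm{G(t)}_{L^2}\leq Ct$. Letting $\eta\to0$ gives $\norm{(z-R(t)/c_0)_+}_{L^2}\leq Ct$.

Now fix $t$ and put $\eps=t^{3/2}$. At a point where $R\leq2\eps$, either $z\leq4\eps/c_0$ or $z\leq2(z-R/c_0)_+$. Therefore
\begin{equation}\label{eq:z2}
\int_{\{R(s)\leq2\eps\}}z^2\leq C(\eps^3+t^2)\leq Ct^2\qquad\text{for }s\leq t.
\end{equation}
Let $\beta$ be smooth, with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $B=\beta(R/\eps)$, which is a smooth function of $M$. By Lemma \ref{lem:strip} and Proposition \ref{prop:mu}, we have $R<\eps$ in a strip along $E$, for all times in $[0,T]$. So we may use $\Phi=\zeta B$ in \eqref{eq:renorm}: inserting the cutoff $\zeta_\delta$ with $\delta$ small changes none of the terms. By \eqref{eq:force} and \eqref{eq:z2}, for $s\leq t$,
\begin{equation}\label{eq:B}
\abs[\Big]{\Bigl[\int\zeta B\Bigr]_0^s-\int_0^s\!\!\int B\,u\cdot\nabla\zeta}\leq\frac{C\norm\zeta_\infty}\eps\int_0^t\!\!\int_{\{R\leq2\eps\}}z^2\leq C\norm\zeta_\infty t^{3/2}.
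\end{equation}
At time zero, $\int(1-B)\leq C\eps$. Taking $\zeta=1$ in \eqref{eq:B}, we deduce that $\int(1-B(s))\leq Ct^{3/2}$ for all $s\leq t$. For general $\zeta$ it follows that
\[
\abs[\Big]{\Bigl[\int\zeta B\Bigr]_0^t}\leq C\norm\zeta_\infty t^{3/2},\qquad\abs[\Big]{\int_0^t\!\!\int(1-B)\,u\cdot\nabla\zeta}\leq C\norm{\nabla\zeta}_\infty t^{7/4},
\]
the second bound by Cauchy--Schwarz. Combining these with \eqref{eq:B} completes the proof.
\end{proof}

\section{Compactness argument and proof of the non-existence Theorem}\label{sec:comp}
Let $(W,u)$ be a weak solution in $\Om$. The averages $\frac1t\int_0^tu\,ds$ are bounded in $L^2(\Om)$, so they have weak limit points as $t\to0$.

\begin{lemma}\label{lem:limit}
Suppose that $W_0=W(0)$ is Lipschitz. Then every such limit point has the form $\bar u=J\nabla\psi$, where $\psi\in H^1(\Om)$ solves \eqref{eq:ell} with the coefficients of $W_0$.
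\end{lemma}
\begin{proof}
The field $\bar u$ is divergence free and $\Om$ is simply connected, so $\bar u=J\nabla\psi$ with $\psi\in H^1(\Om)$. For $\chi\in C_c^\infty(\Om)$, test the momentum equation against $z\nabla\chi$. At every time, $\int\inn{W,z\nabla\chi}=\int\inn{J\nabla P,\nabla\chi}=0$. Hence
\[
\frac1t\int_0^t\!\!\int_\Om\Bigl(\inn{W,\nabla_u(z\nabla\chi)}-z\nabla p\cdot\nabla\chi\Bigr)=0.
\]
As $s\to0$, we have $W(s)\to W_0$ and $\nabla p(s)\to\nabla p_0$ strongly in $L^2$, while $u(s)$ stays bounded in $L^2$. So we may pass to the limit. An integration by parts then gives
\[
\int z\nabla p_0\cdot\nabla\chi=-\int z\inn{\nabla_{\bar u}W_0,\nabla\chi}=\int Q(J\nabla\psi,J\nabla\chi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}]
By Lemma \ref{lem:S}, the functional $I$ of Proposition \ref{prop:deg} is defined and continuous on $\mathcal S$. Set
\[
\mathcal N:=\{p\in\mathcal S:I[p]\neq0\}.
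\]
This set is open. By \eqref{eq:lin} it contains $\eps z^4q$ for small $\eps\neq0$ whenever $\int_\Om x_1z^2q\neq0$, so it is not empty. Any $p\in\mathcal S$ can be joined to a point of $\mathcal N$ by a segment in the convex set $\mathcal S$. On this segment $I$ is real analytic and not identically zero, so it has finitely many zeros. Hence $\mathcal N$ is dense.

Suppose that $p_0\in\mathcal S$ is the initial pressure of a stable renormalized weak solution, and let $\bar u=J\nabla\psi$ be as in Lemma \ref{lem:limit}. By Lemma \ref{lem:nondeg} and Proposition \ref{prop:flux}, we have $\int_\Om\bar u\cdot\nabla\zeta=0$ for all $\zeta\in C^1(\bar\Om)$. Choosing $\zeta=x_2$, which equals $\sin\lambda$ on $E$, and integrating by parts, we find
\[
\int_E\psi\cos\lambda\,d\lambda=0.
\]
By the uniqueness in Proposition \ref{prop:deg}, the left side is $I[p_0]$. So $p_0\notin\mathcal N$.
\end{proof}

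\begin{remark}\label{rmk:jet}
The jet in Theorem \ref{thm:exist} cannot be avoided. Let $W_0$ be belted, with $\gamma^+\neq\gamma^-$ at $t=0$. Then there is no weak solution on $\Sp$, stable or not, with datum $W_0$, with $W\in L^\infty\cap C([0,T];L^2)$ and with $u\in L^\infty(0,T;L^2(\Sp))$.

Indeed, a limit point $\bar u$ of its time averages would be divergence free on $\Sp$. By Lemma \ref{lem:limit}, in each hemisphere both $\bar u$ and the initial velocity $u_0$ of Theorem \ref{thm:exist} come from solutions of \eqref{eq:ell}. By Lemma \ref{lem:cap}, the difference $\eta$ of these solutions is constant in the cap and satisfies $\partial_\theta\eta=0$ in the belt. So $\eta$ is constant and $\bar u=u_0$. But the normal component of $u_0$ jumps across $E$, which is a contradiction.

Such data exist. Fix $\theta_0\in(0,\pi/2)$ and $p_1\in C_c^\infty(\{\theta>\theta_0\})$ with $\int x_1p_1z^{-2}\neq0$. For small $\eps\neq0$ the field
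\[
W_0=\min\{\cos\theta,\cos\theta_0\}\,e_1+\eps z^{-1}J\nabla p_1
\]
is belted, with $u_*(\pm\theta_0)=0$. In the southern cap $u_0=0$, so $\gamma^-=0$. In the northern cap, Proposition \ref{prop:cap} gives $u_0=\eps J\nabla\psi_1+O(\eps^2)$, where $\diva(z^2\nabla\psi_1)=\diva(z\nabla p_1)$ and $\partial_\theta\psi_1=0$ on the boundary. Testing against $x_1/z$ and using \eqref{eq:x1}, we obtain
\[
\cos\theta_0\int_0^{2\pi}\psi_1(\lambda,\theta_0)\cos\lambda\,d\lambda=-\int\frac{x_1p_1}{z^2}\neq0.
\]
Hence $\gamma^+=\eps\,\partial_\lambda\psi_1(\cdot,\theta_0)+O(\eps^2)$ is not identically zero.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ACDF12} L. Ambrosio, M. Colombo, G. De Philippis, A. Figalli, \emph{Existence of Eulerian solutions to the semigeostrophic equations in physical space: the 2-dimensional periodic case}, Comm. Partial Differential Equations 37 (2012), 2209--2227.
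\bibitem{BB98} J.-D. Benamou, Y. Brenier, \emph{Weak existence for the semigeostrophic equations formulated as a coupled Monge-Amp\`ere/transport problem}, SIAM J. Appl. Math. 58 (1998), 1450--1461.
\bibitem{CCF} J. Cheng, M. Cullen, M. Feldman, \emph{Semi-geostrophic system with variable Coriolis parameter}, arXiv:1608.05818.
\bibitem{C06} M. J. P. Cullen, \emph{A mathematical theory of large-scale atmosphere/ocean flow}, Imperial College Press, 2006.
\bibitem{CDRS05} M. J. P. Cullen, R. J. Douglas, I. Roulstone, M. J. Sewell, \emph{Generalized semi-geostrophic theory on a sphere}, J. Fluid Mech. 531 (2005), 123--157.
\bibitem{CF06} M. Cullen, M. Feldman, \emph{Lagrangian solutions of semigeostrophic equations in physical space}, SIAM J. Math. Anal. 37 (2006), 1371--1395.
\bibitem{DL89} R. J. DiPerna, P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.
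\bibitem{EM70} D. G. Ebin, J. Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. 92 (1970), 102--163.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem{HH80} I. M. Held, A. Y. Hou, \emph{Nonlinear axially symmetric circulations in a nearly inviscid atmosphere}, J. Atmos. Sci. 37 (1980), 515--533.
\bibitem{H75} B. J. Hoskins, \emph{The geostrophic momentum approximation and the semi-geostrophic equations}, J. Atmos. Sci. 32 (1975), 233--242.
\bibitem{L06} G. Loeper, \emph{A fully nonlinear version of the incompressible Euler equations: the semigeostrophic system}, SIAM J. Math. Anal. 38 (2006), 795--823.
\bibitem{S} L. Silini, \emph{Local existence of smooth solutions for the semigeostrophic equations on curved domains}, arXiv:2206.06191.
\end{thebibliography}

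\end{document}
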